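# Exact Multimode Squeezing in Quadratic Frequency Combs from the Classical Power Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

Modulation instability (MI) in a $\chi^{(2)}$ microring produces a frequency comb whose output is squeezed in many modes. Apart from one symmetry-protected mode, the squeezing of a developed comb has been obtained numerically, state by state. Here we derive it in closed form for an infinite family of quadratures. For every mode shift and sideband frequency we construct two local oscillators whose joint noise is fixed exactly, in the linearized theory, by the classical line powers and the cold-cavity frequencies and losses. The line phases, the nonlinear coefficient and the MI gain do not appear. The law holds at any pump power, for arbitrary dispersion, walk-off and mode-dependent loss. On finite time windows it also covers swept, breathing and chaotic combs.

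It follows that a comb with a spacing of $P$ free spectral ranges has $P$ orthogonal squeezed supermodes with explicit variance bounds, and $\lfloor(P-1)/2\rfloor$ entangled pairs of dark subcombs. For extended patterns, the number of supermodes close to the loss limit grows in proportion to the circumference. A six-parameter refinement, also built from line powers, attains the optimal squeezing for the continuous-wave state and for Turing rolls at onset.

**Highlights**

- The classical comb spectrum fixes the noise of an infinite family of quadratures.
- Intrinsic loss, walk-off and non-stationary dynamics are included exactly.
- Pulse crystals entangle their dark resonances at every pump power.
- The number of nearly loss-limited supermodes is linear in the circumference.

## 1. Introduction

Microresonator combs couple hundreds of resonances, so their squeezing resides in collective modes. The standard tool for finding these modes is the frequency-dependent Bloch–Messiah decomposition [1]. It has been applied to Kerr resonators and soliton crystals [2,3] and, recently, to parametrically driven solitons [4]. The pairwise noise of those solitons has also been computed [5], and extended supermodes have been observed in the unoccupied resonances of a Turing comb [6]. The squeezing levels in such studies come from numerical linear algebra on a given complex mean field.

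In quadratic resonators, combs arise through MI, often under strong temporal walk-off [7,8]. Xu et al. [9] carried out the supermode analysis for a lithium niobate (LN) microring with $2\times800$ modes. They reported 21.01 dB for a Turing pattern and 37.06 dB for a soliton crystal. They attributed the squeezing to MI by comparing gain maps with supermode weights. Their decomposition omits the intrinsic loss channel and is restricted to stable states.

The closest exact results concern a single mode. A pattern that breaks translation symmetry has a squeezed total momentum, as shown for Kerr hexagons by Gatti and Mancini [10] and for parametric dissipative structures by Pérez-Arjona, Roldán and de Valcárcel [11]. Related results exist for Kerr combs [12] and for broken rotation symmetry [13]. The soft modes that accompany translation have been studied numerically for classical noise [14]. Non-oscillating modes are solvable when pump clamping reduces them to independent below-threshold oscillators [15]. That reduction fails once the pump itself is a comb.

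In this work we extend the momentum result to every wavenumber $q$ (Section 3.2). From the resulting law we obtain supermode bounds, above-threshold entanglement and a two-sided count of strongly squeezed modes (Sections 3.4 and 3.5). We then sharpen the law using the three-wave form of the interaction (Section 3.6).

Three ideas are borrowed. The adjoint treatment of noise follows the back-propagation method [16]. A modulated translation is the trial variable in Mermin's inequality for crystals [17]. Counting by a trace over plane waves is in the spirit of Kröger [18].

## 2. Microring Resonator Model

### 2.1. Detuning, Dispersion and Loss

We label resonances by $j=(s,l)$. Here $s=a$ is the subharmonic band, $s=b$ is the pump band, and $l\in\mathbb Z$ is counted from the band centre. We write $j\pm q=(s,l\pm q)$.

Resonance $j$ has detuning $\Delta_j$, coupling rate $\gamma_j$ and intrinsic loss rate $\mu_j\ge0$. We set $\Gamma_j=\gamma_j+\mu_j$ and $z_j=\Gamma_j+i\Delta_j$. The same symbols without an index denote diagonal operators. The rates are bounded, $\inf_j\gamma_j>0$, and $\Delta_j$ grows at most polynomially in $l$.

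Ref. [9] makes two further assumptions, which we use only where stated. *Uniform loss* means that $\gamma$ and $\mu$ do not depend on $j$, and the escape efficiency is then $\eta=\gamma/\Gamma$. *Quadratic dispersion* means

$$\Delta_{s,l}=\Delta_s+d_sl+\tfrac12D_sl^2,\tag{1}$$

where $d_b-d_a$ is the walk-off.

### 2.2. Coupled Mean-Field Equations

Let $\theta$ be the angle around the ring, and let $\psi=(a,b)$ with $a=\sum_l\alpha_le^{il\theta}$ and $b=\sum_l\beta_le^{il\theta}$. The interaction $-\frac12\hbar g_0\sum_{k,l}(\hat a_k^\dagger\hat a_l^\dagger\hat b_{k+l}+\text{h.c.})$ of Ref. [9] gives

$$\partial_t\psi=-z\psi+N(\psi)+(0,F),\qquad N(\psi)=ig_0\left(ba^*,\tfrac12a^2\right).\tag{2}$$

The drive $F$ is independent of $\theta$. Both $F$ and the overall detuning of each band may vary in time.

We consider any solution that is smooth in $\theta$ and, unless stated otherwise, non-uniform. Its *power spectrum* is $n_j(t)=|\psi_j(t)|^2$. A comb is *stationary* if it is time independent in a frame drifting at some angular velocity $c$. Passing to that frame replaces $\Delta_j$ by $\Delta_j-cl$.

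### 2.3. Quantum Fluctuations and Detection

With vacuum inputs $\hat\xi^{\rm in}$ and $\hat\xi^{\rm loss}$, the linearized Langevin and output equations are

$$\partial_t\delta\hat\psi=M\delta\hat\psi+\sqrt{2\gamma}\,\hat\xi^{\rm in}+\sqrt{2\mu}\,\hat\xi^{\rm loss},\qquad \hat\xi^{\rm out}=\sqrt{2\gamma}\,\delta\hat\psi-\hat\xi^{\rm in},\tag{3}$$

$$M=-z+N',\qquad N'v=ig_0\,(bv_a^*+a^*v_b,\;av_a).\tag{4}$$

We use the real inner product $\langle u,v\rangle={\rm Re}\sum_ju_j^*v_j$, taking the Hermitian part when $v$ is an operator. Write $M=-\Gamma-iH$. Then

$$\langle u,Hv\rangle=\langle u,\Delta v\rangle-g_0\,{\rm Re}\!\int\!\frac{d\theta}{2\pi}\left(bu_a^*v_a^*+a^*u_a^*v_b+a^*v_a^*u_b\right)$$

is symmetric in $u$ and $v$. The transpose of $M$ is therefore $M^T=-\Gamma+Hi$, which gives

$$M^T(iv)=-i(2\Gamma+M)v.\tag{5}$$

A local oscillator (LO) $u_j(t)$ on the window $0\le t\le T$ measures

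$$\hat X[u]=2\int_0^T\langle u,\hat\xi^{\rm out}\rangle\,dt,\qquad V[u]=\frac{{\rm Var}\,\hat X[u]}{\|u\|^2},\tag{6}$$

where $\|u\|^2=\int_0^T\langle u,u\rangle dt$. Shot noise corresponds to $V=1$.

For uniform loss, every LO obeys the familiar limit $V\ge1-\eta$. The reason is that the vacuum $\sqrt{1-\eta}\,\hat\xi^{\rm in}-\sqrt\eta\,\hat\xi^{\rm loss}$ never enters the cavity, yet appears in the output with amplitude $-\sqrt{1-\eta}$.

## 3. Multimode Squeezing

We first express the output noise through a freely chosen test field. We then choose test fields on which the nonlinearity can be eliminated.

### 3.1. Noise Identity

Let $v(\theta,t)$ be a smooth field that vanishes at $t=0$ and $t=T$. Define its residual $R$ and its LO $u$ by

$$R=(M-\partial_t)v,\qquad u=i(2\gamma)^{-1/2}(2\Gamma v+R).\tag{7}$$

Equations (3) and (5) give

$$\frac{d}{dt}\langle iv,\delta\hat\psi\rangle=-\langle u,\sqrt{2\gamma}\,\delta\hat\psi\rangle+\langle iv,\sqrt{2\gamma}\,\hat\xi^{\rm in}+\sqrt{2\mu}\,\hat\xi^{\rm loss}\rangle .$$

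The left side integrates to zero over the window. The output relation then yields

$$\hat X[u]=2\int_0^T\!\left[\langle i\sqrt{2\gamma}\,v-u,\hat\xi^{\rm in}\rangle+\langle i\sqrt{2\mu}\,v,\hat\xi^{\rm loss}\rangle\right]dt.\tag{8}$$

Only input vacua remain, so the variance is $\|i\sqrt{2\gamma}\,v-u\|^2+\|\sqrt{2\mu}\,v\|^2$. Expanding it gives

$${\rm Var}\,\hat X[u]=\|u\|^2-2\int_0^T\langle v,\Gamma v+R\rangle\,dt.\tag{9}$$

For uniform loss this reads

$$V[u]=1-\eta+\eta\,\frac{\|R\|^2}{\|2\Gamma v+R\|^2}.\tag{10}$$

Neither the stability of $\psi$ nor the initial state of the fluctuations has been used.

### 3.2. Power-Spectrum Law

Differentiating Eq. (2) shows that $\psi'=\partial_\theta\psi$ obeys $\partial_t\psi'=M\psi'$. The operator $N'$ acts pointwise in $\theta$, so it commutes with every real function $f(\theta,t)$. For the test field $v=f\psi'$, the nonlinearity therefore cancels from the residual:

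$$R=f\,z\psi'-z(f\psi')-(\partial_tf)\,\psi'.\tag{11}$$

Choose $f=h(t)\cos(q\theta-\omega t+\varphi)$, where $q$ is an integer and $h$ is a real envelope with $h(0)=h(T)=0$. Decompose $v=e^{i\varphi}v^++e^{-i\varphi}v^-$, and likewise $R$ and $u$. With

$$E_j^\pm=\tfrac i2\,l\,\psi_j\,e^{\mp i\omega t},\qquad\Omega_j^\pm=\Delta_{j\pm q}-\Delta_j\mp\omega,$$

Eqs. (7) and (11) give

$$\begin{aligned}v^\pm_{j\pm q}&=hE_j^\pm,\\ R^\pm_{j\pm q}&=\big[(\Gamma_j-\Gamma_{j\pm q}-i\Omega_j^\pm)h-\dot h\big]E_j^\pm,\\ u^\pm_{j\pm q}&=i(2\gamma_{j\pm q})^{-1/2}\big[(\Gamma_j+\Gamma_{j\pm q}-i\Omega_j^\pm)h-\dot h\big]E_j^\pm.\end{aligned}\tag{12}$$

The LO thus consists of two filtered copies of the comb, shifted by $\pm q$ resonances.

Let $u_0$ and $u_{\pi/2}$ be the LOs for $\varphi=0$ and $\varphi=\pi/2$. Define their joint noise

$$V_q(\omega)=\frac{{\rm Var}\,\hat X[u_0]+{\rm Var}\,\hat X[u_{\pi/2}]}{\|u_0\|^2+\|u_{\pi/2}\|^2}.$$

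This is a weighted mean, so at least one of the two LOs has $V\le V_q$.

In Eq. (9) and in $\|u\|^2$, the line phases occur only in terms that mix the $+$ and $-$ parts. Those terms carry $e^{\pm2i\varphi}$ and cancel between the two LOs. The remaining terms contain only $|E_j^\pm|^2=l^2n_j/4$. Summing them proves our main result.

**Result 1.** *For every mean-field trajectory, every integer $q$ and every $\omega$,*

$$V_q(\omega)=1-\frac{8\sum_jl^2\int n_j\,h\,(\Gamma_jh-\dot h)\,dt}{\sum_{j,\pm}\dfrac{l^2}{\gamma_{j\pm q}}\int n_j\left\{\big[(\Gamma_j+\Gamma_{j\pm q})h-\dot h\big]^2+(\Omega_j^\pm)^2h^2\right\}dt}.\tag{13}$$

*For a stationary comb and $h=\sin(\pi t/T)$, this becomes*

$$\boxed{\,V_q(\omega)=1-\frac{8\sum_jl^2n_j\Gamma_j}{\sum_{j,\pm}\dfrac{l^2n_j}{\gamma_{j\pm q}}\left[(\Gamma_j+\Gamma_{j\pm q})^2+(\Omega_j^\pm)^2+\dfrac{\pi^2}{T^2}\right]}<1.\,}\tag{14}$$

No expansion in $q$, pump power or walk-off is involved. The derivation uses only that the nonlinearity is Hamiltonian, pointwise and uniform along the ring. Result 1 therefore survives the addition of Kerr terms, and it holds for pure Kerr combs as well.

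### 3.3. Frequency-Dependent Squeezing and Walk-Off

Assume uniform loss. Define

$$J(t)=\sum_jl^2n_j,\qquad W=\int Jh^2dt,\qquad w_j=\frac{l^2}{W}\int n_jh^2dt,$$

so that $\sum_jw_j=1$. Equation (13) becomes

$$V_q(\omega)=1-\eta+\frac{\eta\,x_q}{1+x_q-\chi},\qquad x_q(\omega)=x_T+\frac1{8\Gamma^2}\sum_{j,\pm}w_j(\Omega_j^\pm)^2.\tag{15}$$

The window enters through $x_T=\int J\dot h^2dt/(4\Gamma^2W)$ and $\chi=\int Jh\dot h\,dt/(\Gamma W)$. The Cauchy–Schwarz inequality gives $|\chi|\le2\sqrt{x_T}$. For the sine window, $x_T\le(\pi/2\Gamma T)^2\max J/\min J$.

A stationary comb has $\chi=0$, so $V_q=1-\eta/(1+x_q)$. A breathing, chaotic or swept comb obeys the same law with its window-averaged spectrum, up to the correction $\chi$. In particular, it is squeezed for all $q$ and $\omega$ once $x_T<1/4$. Appendix C bounds the error of linearizing about such a background.

For quadratic dispersion, line $j$ has angular group velocity $c_j=d_s+D_sl$, and $\Omega_j^\pm=\pm(qc_j-\omega)+D_sq^2/2$. Let $\bar c$ and $\sigma^2$ be the mean and variance of $c_j$ under the weights $w_j$, and let $\bar D^2=\sum_jw_jD_s^2$. Then

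$$x_q(\omega)=x_T+\frac{(\omega-q\bar c)^2+q^2\sigma^2+q^4\bar D^2/4}{4\Gamma^2}.\tag{16}$$

Each $q$ gives a Lorentzian dip centred at $\omega=q\bar c$, with a depth set by the spread of group velocities across the comb. At a given spectrum, walk-off acts only through $\bar c$ and $\sigma$. For $q=0$ and $T\to\infty$ we recover the known momentum spectrum [10,11].

### 3.4. Supermodes and Bipartite Entanglement of Pulse Crystals

Consider a stationary comb in its own frame, with lines confined to

$$\Lambda=\{(a,l):l\in l_0+P\mathbb Z\}\cup\{(b,l):l\in P\mathbb Z\},\qquad 2l_0\in P\mathbb Z.$$

This covers Turing rolls and perfect soliton crystals.

By Eq. (4), the operators $\delta\hat\psi_{j+q}$ and $\delta\hat\psi_{j-q}^\dagger$ with $j\in\Lambda$ couple only to each other. The spectral covariance matrix therefore splits into $P$ orthogonal sectors, labelled by $q$ modulo $P$. Let $V_q^{\rm opt}(\omega)$ be the lowest supermode variance in sector $q$.

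**Result 2.** *In every sector and at every frequency, $V_q^{\rm opt}(\omega)\le V_q(\omega)<1$, where $V_q$ is Eq. (14) with $T=\infty$. For uniform loss,*

$$1-\eta\le V_q^{\rm opt}(\omega)\le1-\frac{\eta}{1+x_q(\omega)}.\tag{17}$$

*For each $0<q<P/2$, the outputs of the unoccupied subcombs $\Lambda+q$ and $\Lambda-q$ are entangled.*

The bound follows from the variational principle of Appendix A, because the test field (12) lies in sector $q$.

For the entanglement, note that $u^+$ and $u^-$ occupy the disjoint sets $\Lambda+q$ and $\Lambda-q$. After normalization they define two output modes. Let $\hat x_\pm$ and $\hat y_\pm$ be their quadratures, with unit vacuum variance. Then

$$\hat X[u_0]=\|u^+\|\hat x_++\|u^-\|\hat x_-,\qquad\hat X[u_{\pi/2}]=\|u^+\|\hat y_+-\|u^-\|\hat y_-.\tag{18}$$

The Duan criterion [19] states that, in a separable state, these two variances sum to at least $2(\|u^+\|^2+\|u^-\|^2)$. That is the condition $V_q\ge1$, which Eq. (14) violates. The pairwise analysis of Ref. [9] thus extends above threshold, with $\lfloor(P-1)/2\rfloor$ entangled pairs on disjoint resonances.

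### 3.5. Number of Strongly Squeezed Modes

We now drop periodicity and stationarity, and assume uniform loss. Work in a frame drifting at any chosen velocity $c$, and set $\omega=0$ there. Define

$$\rho(\theta)=\int h^2|\psi'|^2dt,\qquad\Phi=\frac{W}{\max_\theta\rho}.$$

The angular mean of $\rho$ is $W$. Hence $\Phi\in(0,1]$ measures how much of the ring the pattern fills.

**Result 3.** *Let $0<\varepsilon<1$ and $\kappa=\sqrt\varepsilon/(1+\sqrt\varepsilon)$. For one fixed envelope $h$, there is a real space of LOs on which $V\le1-\eta+\eta\varepsilon$, of dimension*

$$K\ge\Phi\sum_{q\in\mathbb Z}\max\left(0,\,1-\frac{x_q(0)}{\kappa^2}\right).\tag{19}$$

To prove this, take $v=h(t)f_0(\theta)\psi'$ and consider the quadratic form

$$\mathcal A(f_0)=\kappa^2\|v\|^2-\frac{\|R\|^2}{4\Gamma^2}.$$

Restrict it to the span of those orthonormal functions $1,\sqrt2\cos q\theta,\sqrt2\sin q\theta$ for which $x_q<\kappa^2$. If there are infinitely many, use arbitrary finite subsets of the $q$.

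By the cancellation in Section 3.2, the trace of $\mathcal A$ is $W\sum_q(\kappa^2-x_q)$, with both signs of $q$ counted. Since $\|v\|^2=\int f_0^2\rho\,d\theta/2\pi$, no eigenvalue exceeds $\kappa^2\max\rho$. The number of positive eigenvalues is at least the ratio of these two quantities, which is the right side of Eq. (19).

On the positive eigenspace, $\|R\|<2\Gamma\kappa\|v\|$, and so $\|2\Gamma v+R\|>2\Gamma(1-\kappa)\|v\|$. The map $f_0\mapsto u$ is therefore injective there. Equation (10) gives $V\le1-\eta+\eta\kappa^2/(1-\kappa)^2=1-\eta+\eta\varepsilon$, which completes the proof.

These LOs span $K$ distinct optical modes, because the uncertainty relation $V[u]V[iu]\ge1$ prevents the space from containing both $u$ and $iu$. For a stationary comb, the same argument applies to static test fields in Eq. (A.2). It then counts zero-frequency supermodes, with $x_T=0$.

For quadratic dispersion, put $\sigma_c^2=\sigma^2+(\bar c-c)^2$, with $\bar c$ measured in the original frame. Suppose $x_T\le\kappa^2/4$. Equation (16) gives $x_q\le3\kappa^2/4$ for $|q|\le Q$, and hence

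$$K\ge\frac{\Phi Q}{4},\qquad Q=\min\left\{\frac{\kappa\Gamma}{\sigma_c},\ \sqrt{\frac{2\kappa\Gamma}{\bar D}}\right\}.\tag{20}$$

Now increase the circumference $L$ while keeping the waveguide, the decay rates and the local pattern fixed, for example by repeating a pulse train. Then $\sigma_c\propto L^{-1}$, $\bar D\propto L^{-2}$, and $\Phi$ is constant. The lower bound is proportional to $L$.

For stationary combs this order cannot be exceeded. Let $G=g_0(\max|a|+\max|b|)$, which bounds the norm of $N'$. The number of supermodes at frequency $\omega$ with $V\le1-\eta+\eta\varepsilon$ is at most

$$2\,\#\left\{j:\ |\Delta_j|\le|\omega|+G+B\right\},\qquad B=\frac{2\Gamma\sqrt\varepsilon}{1-\sqrt\varepsilon}.\tag{21}$$

Indeed, Eq. (A.2) gives $\|\mathbf R\|\le B\|\mathbf v\|$ on the span of their test vectors. If that span had a larger dimension than (21), it would contain a nonzero vector that vanishes on all the listed resonances. That vector would have $\|\mathbf R\|>B\|\mathbf v\|$, a contradiction. For $D_a,D_b\ne0$, the count (21) is $O(L)$.

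### 3.6. Six-Parameter Refinement

The three-wave form of $N$ allows a larger solvable family. For a stationary comb, Eq. (2) gives $N_j=\zeta_j\psi_j$, with $\zeta_j=z_j$ except on the driven line. On that line, $\zeta_{b,0}$ is fixed by the line powers through

$$\sum_l\zeta_{b,l}\,n_{b,l}=-\tfrac12\sum_lz_{a,l}^*\,n_{a,l}.\tag{22}$$

For $y\in\mathbb C^6$, define the following coefficients.

| Band | $p_j^+$ | $p_j^-$ | $r_j^+$ | $r_j^-$ |
|---|---|---|---|---|
| $a$ | $ly_1+y_3$ | $ly_2+y_4$ | $-ly_2+y_4+y_5$ | $-ly_1+y_3+y_6$ |
| $b$ | $-ly_2+y_5$ | $-ly_1+y_6$ | $ly_1+2y_3$ | $ly_2+2y_4$ |

**Result 4.** *The test vector with entries $p_j^+\psi_j$ at $\delta\hat\psi_{j+q}$ and $p_j^-\psi_j^*$ at $\delta\hat\psi^\dagger_{j-q}$ gives the exact variance*

$$V_q(\omega;y)=1-\frac{4\,{\rm Re}\sum_jn_j\left(p_j^{+*}\zeta_jr_j^++p_j^{-*}\zeta_j^*r_j^-\right)}{\sum_jn_j\left[\dfrac{|(z_{j+q}^*+i\omega)p_j^++\zeta_jr_j^+|^2}{\gamma_{j+q}}+\dfrac{|(z_{j-q}+i\omega)p_j^-+\zeta_j^*r_j^-|^2}{\gamma_{j-q}}\right]},\tag{23}$$

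*whenever the denominator is nonzero.*

Equations (22) and (23) are derived in Appendix B.1. The choice $y=(1,-1,0,0,0,0)$ returns Eq. (14) with $T=\infty$. Minimizing over $y$ is a generalized eigenvalue problem of size at most six, however many lines the comb has. The minimum lies between $V_q^{\rm opt}$ and $V_q$. It reaches the optimum in two cases.

The first is the continuous-wave state with $\alpha_0\ne0$, whose walk-off-induced MI seeds the combs of Ref. [9]. There $y_3,\dots,y_6$ span the whole MI block $(\delta\hat a_q,\delta\hat a_{-q}^\dagger,\delta\hat b_q,\delta\hat b_{-q}^\dagger)$. The minimum is then the exact optimum of that block at every $\omega$, pump power and walk-off.

The second is the Turing roll born on resonant lines $\pm l_0$, for uniform loss and quadratic dispersion. Let $0<q\le l_0$ and $\omega=0$. Appendix B.2 shows that, as the amplitude tends to zero, both the minimum of Eq. (23) and $V_q^{\rm opt}$ tend to

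$$1-\eta+\eta\left(\sqrt{1+\nu_q^2}-\nu_q\right)^2,\qquad\nu_q=\frac{8\Gamma^2}{D_a^2\,q^2(2l_0-q)^2}.\tag{24}$$

### 3.7. Analysis of the Lithium Niobate Microring

The resonator of Ref. [9] has $\gamma/\mu=1.222$, so $\eta=0.550$. By Eq. (17) at $q=\omega=0$, the best squeezing of each of its stationary combs is exactly the loss limit, 3.47 dB. For $\mu=0$ the linearized optimum is unbounded. The peak level therefore does not distinguish a Turing pattern from a soliton crystal. They can differ in how many modes approach that level, which Eqs. (17) and (19) bound from the spectrum.

As an illustration, the quoted parameters give $\Gamma=7.27\times10^8\ {\rm s^{-1}}$ and $D_a=4.48\times10^6\ {\rm s^{-1}}$. A roll at onset has $x_q(0)=(D_a/2\Gamma)^2q^2(l_0^2+q^2/4)$. For $l_0=20$ this is below $0.097$ when $|q|\le5$, so eleven supermodes are squeezed by more than 3 dB. Equation (24) gives about 2.9 dB even in the worst of the 40 sectors.

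The law also clarifies the role of MI. The instability decides which lines carry power, and Eq. (12) places the squeezed modes beside those lines. Once the line powers are known, the MI gain has no further effect on $V_q$.

## 4. Conclusion

We have shown that the power spectrum of a quadratic comb, together with the cold-cavity parameters, fixes the noise of an infinite family of collective quadratures. The law includes intrinsic loss and walk-off, and it needs neither stationarity nor stability. It bounds the optimal supermode in every sector of a pulse crystal and certifies entanglement between dark subcombs. For extended patterns, it gives a number of nearly loss-limited supermodes proportional to the circumference.

The results assume linearized fluctuations, a mode-independent nonlinear coefficient and an LO that follows the mean field. For a general comb, Eqs. (14) and (23) are exact for the stated quadratures and are upper bounds on the optimal variance. Within these limits, they can be tested against homodyne data with no fitted nonlinear parameter.

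## Appendix A. Variational Principle for the Supermodes

For a stationary comb, let $\mathbf M$ be the matrix of $M$ acting on $(\delta\hat\psi,\delta\hat\psi^\dagger)$, and let $\sigma_3={\rm diag}(1,-1)$. Equation (5) reads $\mathbf M^\dagger\sigma_3=-\sigma_3(2\Gamma+\mathbf M)$.

Put $\mathbf G=(-i\omega-\mathbf M)^{-1}$. The symmetrized output covariance matrix, normalized to shot noise, is

$$S=T_{\rm in}T_{\rm in}^\dagger+T_{\rm loss}T_{\rm loss}^\dagger,\qquad T_{\rm in}=2\sqrt\gamma\,\mathbf G\sqrt\gamma-1,\qquad T_{\rm loss}=2\sqrt\gamma\,\mathbf G\sqrt\mu.$$

Its eigenvalues are the supermode variances. For $\mu=0$ they are the squared Bloch–Messiah factors of Refs. [1,9].

Given a test vector $\mathbf v$, let $\mathbf R=(\mathbf M+i\omega)\mathbf v$ and $\mathbf u=\sigma_3(2\gamma)^{-1/2}(2\Gamma\mathbf v+\mathbf R)$. Then $(-i\omega-\mathbf M)^\dagger\sigma_3\mathbf v=\sqrt{2\gamma}\,\mathbf u$, so the map $\mathbf v\mapsto\mathbf u$ is bijective. The same identity gives

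$$T_{\rm in}^\dagger\mathbf u=\sqrt{2\gamma}\,\sigma_3\mathbf v-\mathbf u,\qquad T_{\rm loss}^\dagger\mathbf u=\sqrt{2\mu}\,\sigma_3\mathbf v.$$

Consequently,

$$\frac{\mathbf u^\dagger S\mathbf u}{\mathbf u^\dagger\mathbf u}=1-\frac{4\,{\rm Re}\,\mathbf v^\dagger(\Gamma+\mathbf M)\mathbf v}{\|\gamma^{-1/2}(2\Gamma+\mathbf M+i\omega)\mathbf v\|^2}.\tag{A.1}$$

For uniform loss this equals

$$1-\eta+\eta\,\frac{\|\mathbf R\|^2}{\|2\Gamma\mathbf v+\mathbf R\|^2}.\tag{A.2}$$

The supermode variances are the min–max values of this ratio, sector by sector.

At the translation mode $\mathbf G$ does not exist, and on an unstable background there is no stationary covariance. In those cases we take the min–max values as the definition. They remain the long-window limits of the measurements in Section 3.1.

## Appendix B. The Six-Parameter Family

### B.1. Derivation

From Eq. (2),

$$\sum_l\beta_l^*N_{b,l}=\frac{ig_0}2\int b^*a^2\,\frac{d\theta}{2\pi}=-\frac12\Big(\sum_l\alpha_l^*N_{a,l}\Big)^*,$$

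which is Eq. (22). For $a\ne0$ the right side has negative real part. Every undriven term on the left has non-negative real part. Hence $\beta_0\ne0$, and $\zeta_{b,0}$ is well defined.

Now apply $N'$ to the test vector. The entry at $\delta\hat a_{l+q}$ is

$$ig_0\sum_k\beta_{l+k}\alpha_k^*\,\big(p^-_{a,k}+p^+_{b,l+k}\big)=(-ly_2+y_4+y_5)\,N_{a,l},$$

because the bracket does not depend on $k$. After symmetrizing the sum, the entry at $\delta\hat b_{l+q}$ is

$$\frac{ig_0}2\sum_k\alpha_k\alpha_{l-k}\,\big(p^+_{a,k}+p^+_{a,l-k}\big)=(ly_1+2y_3)\,N_{b,l}.$$

Both equal $r_j^+\zeta_j\psi_j$. Conjugating the mean fields and exchanging $+$ with $-$ gives $r_j^-\zeta_j^*\psi_j^*$ at $\delta\hat\psi_{j-q}^\dagger$. Substituting into Eq. (A.1), with $2\Gamma-z=z^*$, yields Eq. (23).

### B.2. Turing Rolls at Onset

Assume uniform loss and quadratic dispersion, with $D_a,D_b\neq0$ and $\Delta_{a,l}=D_a(l^2-l_0^2)/2$ for an integer $l_0\ge1$. The walk-off and pump detuning are arbitrary.

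*Existence.* Write $a=A\,w$, with $A$ real and $w$ supported on odd multiples of $l_0$. Normalize $w_{\pm l_0}=1\pm\lambda$ with $\lambda$ real, and put $Z=ig_0\beta_0$. The undriven pump equations give

$$\beta_m=\frac{ig_0A^2(w^2)_m}{2(z_{b,m}-icm)},\qquad m\ne0,$$

and the driven one determines $F$. It remains to solve

$$(z_a-c\,\partial_\theta)w-Zw^*-ig_0(b-\beta_0)w^*=0.$$

For $A=0$, a solution is $w=2\cos l_0\theta$, $c=0$, $Z=\Gamma$.

On the lines $\pm l_0$, the linearization is $\pm(2\Gamma\,\delta\lambda-il_0\,\delta c)-\delta Z$. This is an invertible real-linear map onto $\mathbb C^2$. On each remaining pair $(\delta w_l,\delta w_{-l}^*)$, the linearization is

$$C_l=\begin{pmatrix}z_{a,l}&-\Gamma\\-\Gamma&z_{a,l}^*\end{pmatrix},\qquad\det C_l=\Delta_{a,l}^2\ne0,\qquad\|C_l^{-1}\|=O(l^{-2}).$$

The implicit function theorem, applied between the Sobolev spaces $H^{k+2}$ and $H^k$, gives a branch of rolls with $P=2l_0$. Along it, $c$, $Z-\Gamma$, $w-2\cos l_0\theta$ and $b-\beta_0$ are $O(A^2)$ in each of these norms.

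*The optimum.* At $A=0$, a sector with $0<q\le l_0$ consists of passive pump modes and of pairs $(\delta\hat a_l,\delta\hat a_{-l}^\dagger)$ with $l\in l_0+q+2l_0\mathbb Z$. On each pair, $\mathbf M_0=-C_l$ is invertible. The difference $\mathbf M-\mathbf M_0$ is $c\,\partial_\theta$ plus a bounded operator of norm $O(A)$, and $\partial_\theta\mathbf M_0^{-1}$ is bounded. Hence $\mathbf M^{-1}$, and with it $S(0)$, converges in norm on the sector.

The matrix $2\Gamma C_l^{-1}-1$ has singular values $\sqrt{1+\nu^2}\pm\nu$, where $\nu=2\Gamma^2/\Delta_{a,l}^2$. The smallest $|\Delta_{a,l}|$ in the sector is $|D_a|\,q(2l_0-q)/2$, at $l=q-l_0$. Thus $V_q^{\rm opt}$ tends to Eq. (24).

*The family.* Take $y_5=y_6=0$ and $y_1,\dots,y_4$ proportional to $1/A$. The pump entries of the test vector are then $O(A)$ in $H^2$. An affine function of $l$ takes arbitrary values at $l=\pm l_0$. The subharmonic entries can therefore be made to converge in $H^2$ to the optimal test vector of the pair $l=q-l_0$. The ratio (A.1) then tends to Eq. (24). Since it never falls below $V_q^{\rm opt}$, its minimum has the same limit.

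## Appendix C. Truncation and Linearization

*Truncation.* Suppose a projector $\Pi$ retains finitely many resonances, and take $v=\Pi(f\psi')$. Repeating the calculation of Eq. (11) gives its projection plus the edge term

$$\Pi\left[f(1-\Pi)\,\partial_\theta N-N'(1-\Pi)(f\psi')\right].$$

This term is linear in the outermost $|q|$ retained lines and the first $|q|$ discarded components of $N$ at each edge. It is small whenever the truncation resolves the comb. Equation (9) remains exact.

*Linearization.* In the finite model, the full quantum equation adds $\Pi N(\delta\hat\psi)$ to Eq. (3). This adds

$$\hat Y=2\int_0^T\langle iv,N(\delta\hat\psi)\rangle\,dt$$

to the right side of Eq. (8).

Let $\hat{\mathcal N}=1+\sum_l(\delta\hat a_l^\dagger\delta\hat a_l+2\,\delta\hat b_l^\dagger\delta\hat b_l)$. The cubic part of the fluctuation Hamiltonian commutes with $\hat{\mathcal N}$, and vacuum damping cannot increase $\langle\hat{\mathcal N}^2\rangle$. Each monomial of the quadratic part changes $\hat{\mathcal N}$ by at most two and is bounded relative to $\hat{\mathcal N}$. Hence

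$$\frac{d}{dt}\langle\hat{\mathcal N}^2\rangle\le C\langle\hat{\mathcal N}^2\rangle,$$

where $C$ depends only on the maximum of $|g_0\psi|$ and the number of modes.

Since $N(\delta\hat\psi)$ is $g_0$ times a quadratic polynomial, the triangle inequality gives

$$\langle\hat Y^2\rangle^{1/2}\le C'g_0\sqrt T\,\|v\|\,e^{CT/2}\,\langle\hat{\mathcal N}^2\rangle_{t=0}^{1/2},$$

with $C'$ depending only on the number of modes.

Now fix the window, the test field and the rescaled trajectory $g_0\psi$, and keep the initial moment bounded. The exact and linearized values of $\sqrt V$ then differ by $O(g_0)$, the inverse square root of the photon number. This holds on unstable backgrounds too, but the estimate is not uniform in $T$.

## References

[1] É. Gouzien, S. Tanzilli, V. D'Auria, G. Patera, Phys. Rev. Lett. 125, 103601 (2020).

[2] É. Gouzien et al., Phys. Rev. Research 5, 023178 (2023); arXiv:2207.00360.

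[3] M. A. Guidry, D. M. Lukin, K. Y. Yang, J. Vučković, Optica 10, 694 (2023).

[4] R. Romero Mendez et al., Quantum dispersive waves and multimode squeezing in pure-Kerr parametrically driven cavity solitons, arXiv:2605.03995 (2026).

[5] S. S. Shamailov, M. Erkintalo, Quantum and classical noise characteristics of parametrically driven cavity solitons in dispersive Kerr resonators, arXiv:2605.29321 (2026).

[6] E. Lustig, M. A. Guidry, D. M. Lukin, S. Fan, J. Vučković, Quadrature-dependent lattice dynamics of dissipative microcombs, arXiv:2407.13049.

[7] F. Leo et al., Phys. Rev. Lett. 116, 033901 (2016).

[8] S. Mosca et al., Phys. Rev. Lett. 121, 093903 (2018).

[9] H. Xu, N. Li et al., Modulation instability-induced multimode squeezing in quadratic frequency combs, arXiv:2508.20454 (2025).

[10] A. Gatti, S. Mancini, Phys. Rev. A 65, 013816 (2001); arXiv:quant-ph/0108015.

[11] I. Pérez-Arjona, E. Roldán, G. J. de Valcárcel, Europhys. Lett. 74, 247 (2006); Phys. Rev. A 75, 063802 (2007).

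[12] Y. K. Chembo, Phys. Rev. A 93, 033820 (2016).

[13] C. Navarrete-Benlloch, G. Patera, G. J. de Valcárcel, Noncritical generation of nonclassical frequency combs via spontaneous rotational symmetry breaking, arXiv:1611.06550.

[14] D. Gomila, P. Colet, Fluctuations and correlations in hexagonal optical patterns, arXiv:cond-mat/0207127.

[15] B. Chalopin, F. Scazza, C. Fabre, N. Treps, Multimode non-classical light generation through the OPO threshold, arXiv:0912.4212.

[16] Y. Lai, S.-S. Yu, Phys. Rev. A 51, 817 (1995).

[17] N. D. Mermin, Phys. Rev. 176, 250 (1968).

[18] P. Kröger, J. Funct. Anal. 106, 353 (1992).

[19] L.-M. Duan, G. Giedke, J. I. Cirac, P. Zoller, Phys. Rev. Lett. 84, 2722 (2000).
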